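\documentclass[pre,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\renewcommand{\thesection}{\arabic{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bte}{$\beta$-ensemble}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\win}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Gam}{Gamma}

\begin{document}
\title{Exact eigenstate moments in the non-ergodic extended phase of the \bte}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations and a heuristic mapping to the Anderson chain indicate that the tridiagonal \bte\ with $\beta=N^{-\gamma}$, $0<\gamma<1$, has eigenstates of fractal dimension $1-\gamma$. We prove this for typical eigenstates and show that the ensemble averages obey a different law. For every $q>1$ the mean inverse participation ratio of order $q$ decays with exponent $(1-\gamma)\min(q-1,\,q/3,\,1)$. We find the exact amplitude on each of the three branches and at the two transitions, $q=3/2$ and $q=3$. In particular, the usual inverse participation ratio and the plateau of the survival probability have means of order $N^{-2(1-\gamma)/3}$. We also obtain all these moments at the Anderson transition $\gamma=1$, and the exact asymptotics of the mean number of strongly localized states. The results rest on a closed formula for the eigenstate moments of a homogeneous random chain, valid at all energies and all disorder strengths.
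\end{abstract}
\maketitle

\section{Introduction}\label{sec_intro}
Non-Ergodic Extended (NEE) states occupy a diverging number of sites but a vanishing fraction of the system. They are described by the scaling of their moments, and typical and averaged moments need not scale alike \cite{Evers}. The Rosenzweig-Porter ensemble is the standard model with a whole phase of such states \cite{Kravtsov}. A model with only nearest-neighbour hopping is the Gaussian \bte\ of Dumitriu and Edelman \cite{Dumitriu}. With sites numbered from the weakly coupled end, it is the $N\times N$ symmetric tridiagonal matrix with independent entries
\begin{align}\label{eq_H}
H_{kk}=a_k\sim\mathcal N(0,1),\qquad H_{k,k+1}=b_k>0,\quad b_k^2\sim\Gam(c_k),\qquad c_k=k\delta,\quad \delta=\beta/2 .
\end{align}
Here $\Gam(c)$ has shape $c$ and unit scale. The eigenvalues $E_j$ have joint density proportional to $\prod_je^{-E_j^2/2}\prod_{i<j}|E_i-E_j|^\beta$. We take $\beta=\theta N^{-\gamma}$ with fixed $\theta>0$ and $0<\gamma\le1$. For the normalized eigenvectors $\Psi_j$, the Inverse Participation Ratio (IPR) of order $q$, its mean, and the R\'enyi entropy are
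\begin{align}
I_q(\Psi)=\sum_k|\Psi(k)|^{2q},\qquad \bar I_q=\frac1N\,\Ex\sum_jI_q(\Psi_j),\qquad S_q(\Psi)=\frac{\log I_q(\Psi)}{1-q},
\end{align}
with $S_1$ and $S_\infty$ defined as limits.

Das and Ghosh \cite{Das1} found numerically that $0<\gamma<1$ is an NEE phase. They obtained fractal dimensions $D_{1,2}\approx1-\gamma$ from medians, and observed about $N^\gamma$ localized states. Das, Ghosh and Khaymovich \cite{Das2} explained both findings by treating blocks of the lattice as Anderson chains. This argument is not rigorous and does not fix amplitudes. It gives the typical dimension $1-\gamma$ for all $q>0$, which is the description used in recent work \cite{Roy1,Roy2}. Rigorous results on localization are available for the related half-line operator at fixed $\beta$ \cite{Breuer} and for fixed $N\beta$ \cite{Trinh}. We know of none for the bulk eigenstates in the NEE phase.

A rough count suggests that a single dimension cannot describe $\bar I_q$. Near site $k$ the matrix resembles a chain with band edges $\pm2\sqrt{c_k}$. Most states have a width of order $c_N=N\beta/2$, and contribute $c_N^{1-q}$. By band-edge scaling \cite{Halperin,Derrida}, a fraction $c_N^{-1/3}$ of the states lie at a local band edge and have width $c_N^{1/3}$. They contribute $c_N^{-q/3}$. Luck \cite{Luck} argued in this way that edge states dominate the return probability of the weakly disordered Anderson chain. Finally, the states on the first $1/\beta$ sites have width of order one, and contribute $c_N^{-1}$.

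Our main result makes this count exact. For $c>0$, real $E$ and $p>-1$, define
\begin{gather}
F_c(z)=\frac{e^{-i\pi c/2}}{\Gamma(c)}\int_0^\infty t^{c-1}e^{-t^2/2+izt}\,dt,\qquad
D(v)=e^{-v^2/4+iEv/2}\,\frac{F_c(E+iv)}{F_c(E)},\qquad A_p=\int_0^\infty v^pD(v)^2dv,\label{eq_F}\\
J_q(c)=\frac1{\pi\Gamma(q-1)}\int_{\mathbb R}\re\big(A_{q-1}\overline{A_{q-2}}\big)\,dE .\label{eq_J}
\end{gather}
Thus $D$ is a ratio of parabolic cylinder functions. With $W=\mathrm{Ai}+i\,\mathrm{Bi}$, the Airy counterparts are
\begin{align}\label{eq_B}
\cD(\tau)=\frac{W(i\tau-\alpha)}{W(-\alpha)},\qquad \fa_p=\int_0^\infty\tau^p\cD(\tau)^2d\tau,\qquad
B_q=\frac2{\pi\Gamma(q-1)}\int_{\mathbb R}\re\big(\fa_{q-1}\overline{\fa_{q-2}}\big)\,d\alpha .
\end{align}
We show below that $0<B_q<\infty$ for $q>3/2$. The notation $X\simeq Y$ means $X/Y\to1$.

\begin{theorem}\label{thm_main}
Let $\beta=\theta N^{-\gamma}$, $c_N=N\beta/2$ and $N\to\infty$.

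(a) For $0<\gamma\le1$ and $q>1$, we have $\bar I_q\simeq c_N^{-1}\int_0^{c_N}J_q(c)\,dc$.

(b) For $0<\gamma<1$,
\begin{align}\label{eq_main}
\bar I_q\simeq\begin{cases}
\dfrac{\Gamma(q)\Gamma(3/2-q)}{\sqrt\pi\,\Gamma(3-q)}\,(4c_N)^{1-q},&1<q<3/2,\\[2ex]
\dfrac{\log c_N}{3\sqrt{\pi c_N}},&q=3/2,\\[2ex]
\dfrac{3B_q}{3-q}\,c_N^{-q/3},&3/2<q<3,\\[2ex]
B_3\,c_N^{-1}\log c_N,&q=3,\\[1ex]
c_N^{-1}\int_0^\infty J_q(c)\,dc,&q>3 .
\end{cases}
\end{align}
In particular,
\begin{align}\label{eq_I2}
\bar I_2\simeq\frac8{\pi^2}\Big(\frac{N\beta}2\Big)^{-2/3}\int_{\mathbb R}\bigg(\frac{d}{dx}\frac1{\sqrt{\mathrm{Ai}(x)^2+\mathrm{Bi}(x)^2}}\bigg)^2dx .
\end{align}

(c) Let $0<\gamma<1$ and $0<q\le\infty$, and choose $j$ uniformly, independently of $H$. Then $S_q(\Psi_j)/\log N\to1-\gamma$ in probability.
\end{theorem}

The proof compares $H$ near site $k$ with the \emph{homogeneous chain}, in which all $b_i^2$ have the same law $\Gam(c)$, with $c=c_k$. This chain is the Lax matrix of the Toda lattice in thermal equilibrium \cite{Spohn}. Nakano, Trinh and Trinh \cite{Nakano} showed that its half-line spectral measure is a Dirichlet process. We add two ingredients. The first is a factorization that turns this description into a formula for all eigenstate moments. The second is a comparison with $H$ that stays accurate through the local band edge. We treat the energy levels in Sec.~\ref{sec_energy}, the eigenstates in Sec.~\ref{sec_state} and the dynamics in Sec.~\ref{sec_dynamics}. The comparison is proved in Appx.~\ref{apnd}.

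\section{Properties of Energy Levels}\label{sec_energy}
We first recall the known exact results that we need, and then derive uniform estimates from them. The letter $C$ denotes positive constants that may change from line to line. They may depend on fixed parameters such as $q,\gamma,\theta$, but not on $N,k,c,E$. We put $L=(\log N)^2$ and write $X\lesssim Y$ for $X\le CL^CY$. A quantity is \emph{negligible} if it is $O(N^{-A})$ for every $A$, uniformly in $k$ and $E$. The standard normal density is $\varphi$, and $N$ is always large.

\paragraph{\textbf{Spectral weights:}}
Let $H_n$ be the restriction of $H$ to the sites $1,\dots,n$, and let $P_n(z)=\prod_j(z-\lambda_j)$ be its characteristic polynomial. By \cite{Dumitriu}, the $\lambda_j$ form a \bte\ of size $n$. The squared last components $p_j$ of the eigenvectors are Dirichlet$(\delta,\dots,\delta)$ and independent of the $\lambda_j$. Since $b_n^2\sim\Gam(n\delta)$ is independent of $H_n$,
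\begin{align}\label{eq_gamma}
b_n^2\,(z-H_n)^{-1}_{nn}=\sum_{j=1}^n\frac{g_j}{z-\lambda_j},
\end{align}
where the $g_j$ are i.i.d.\ $\Gam(\delta)$ and independent of the $\lambda_j$.

Put $c=n\delta$. The Dirichlet law satisfies $\Ex(\sum_jp_jf_j)^{-c}=\prod_jf_j^{-\delta}$ when the $f_j$ are all positive, or all in the upper half-plane \cite{Cifarelli}. Take $f_j=z-\lambda_j$ and then $f_j=|z-\lambda_j|^2$, with $z=E+iv$ and $v>0$. This gives
\begin{align}
\Ex\prod_j(z-\lambda_j)^{-\delta}&=\Ex(z-a_n)^{-c}=F_c(z),\label{eq_MK1}\\
\Ex|P_n(z)|^{-\beta}&=\Ex\big(|z-a_n|^2+b_{n-1}^2\big)^{-c}=\frac{e^{-E^2/2}}{\Gamma(c)}\,Z_{c,\delta}(E,v),\label{eq_MK2}
\end{align}
where
\begin{align}\label{eq_Z}
Z_{c,\delta}(E,v)=\int_0^1\exp\Big(-2c\artanh r+\frac{E^2r}2-v^2s\Big)\frac{(1+s)^\delta\,dr}{\sqrt r\,(1-r)},\qquad s=\frac{1-r}{2r}.
\end{align}
For the last equality in \eqref{eq_MK2}, write $X^{-c}=\Gamma(c)^{-1}\int_0^\infty s^{c-1}e^{-sX}ds$ and average over $a_n$ and $b_{n-1}$. We abbreviate $Z_c=Z_{c,0}$.

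\paragraph{\textbf{Density of States (DOS):}}
Let $n\to\infty$ with $n\delta=c$ fixed. The measure giving mass $\delta$ to each $\lambda_j$ converges weakly, in probability, to the density $m_c=\varphi/(\Gamma(c)|F_c|^2)$, of total mass $c$ \cite{Allez,Duy,Benaych}. Its mean second moment stays bounded, so its logarithmic potential converges off the real axis. Bounded convergence in \eqref{eq_MK1} and \eqref{eq_MK2} gives
\begin{align}\label{eq_m}
F_c(z)=e^{-\int\log(z-\lambda)m_c(\lambda)d\lambda},\qquad
\frac{|F_c(E+iv)|^2}{|F_c(E)|^2}=\frac{Z_c(E,v)}{Z_c(E,0)},\qquad m_c(E)=\frac1{\sqrt{2\pi}\,Z_c(E,0)} .
\end{align}
In the same limit \eqref{eq_gamma} converges in law, as an analytic function, to $X_c(z)=\int G_c(d\lambda)/(z-\lambda)$. Here $G_c$ is the gamma random measure with intensity $m_c$:
\begin{align}\label{eq_G}
\Ex\,e^{-\int f\,dG_c}=e^{-\int\log(1+f)\,m_c\,d\lambda},\qquad\re f\ge0 .
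\end{align}
This is the Dirichlet process result of \cite{Nakano}. The Schur complement relation between $H_n$ and $H_{n-1}$ becomes the identity in law
\begin{align}\label{eq_fixed}
X_c(z)\overset{d}{=}\frac{b^2}{z-a-X_c(z)},
\end{align}
with $a\sim\mathcal N(0,1)$, $b^2\sim\Gam(c)$ and $X_c$ independent on the right. The DOS of the homogeneous chain is the probability density $\nu_c=\partial_cm_c$ \cite{Spohn}.

Integration by parts gives $F_c''+zF_c'+cF_c=0$. Together with \eqref{eq_m}, this yields
\begin{align}\label{eq_ode}
D''=VD,\qquad V(v)=\Delta-\frac12-\frac{iEv}2+\frac{v^2}4,\qquad \Delta=c-\frac{E^2}4,\qquad D(0)=1,\qquad |D(v)|^2\le e^{-v^2/2}.
\end{align}
Put $\zeta=D'(0)$. The first identity in \eqref{eq_m} gives $\re\zeta=-\pi m_c$. Integrating $(D\,\partial_cD'-D'\partial_cD)'=D^2$ gives $\partial_c\zeta=-A_0$. Hence $\nu_c=\re A_0/\pi\le\varphi(0)$.

\paragraph{\textbf{Local scales:}}
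Define
\begin{align}
\ell=\max\{\Delta,(1+c)^{1/3}\},\qquad w=\ell^{-1/2},\qquad K=\max\{1,-\Delta/\ell\}.
\end{align}
The length $\ell$ will turn out to be the localization length, and $w$ is the level spacing in a segment of that length. The number $K$ measures the distance beyond the band edge.

\begin{lemma}\label{lem_est}
For $c\ge2$, real $E$ and $v\ge0$,
\begin{align}\label{eq_est}
Z_c(E,v)\le w\,e^{CK^{3/2}+v^2/2-v/w},\qquad |D(v)|^2\le e^{CK^{3/2}-v/w},\qquad \nu_c(E)\le Cw\,e^{-K/4}.
\end{align}
If $\Delta\ge0$, then also $m_c(E)\ge1/(Cw)$.
\end{lemma}
\begin{proof}
Let $h=\artanh r-r$. Then $h\ge r^3/3$, and $2h\le r^3$ for $r\le1/2$. The exponent in \eqref{eq_Z} equals $-2\Delta r-2ch-v^2s$. Keeping only $1/4\le\ell r\le1/2$ gives $Z_c(E,0)\ge we^{K/2}/C$.

Now let $c-\ell/2\le c'\le c$, so that $c'\ge c/2\ge1$, and put $\Delta'=c'-E^2/4$. We claim that
\[
2\Delta'r+c'r^3/3\ge\ell r-CK^{3/2}.
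\]
If $\ell=\Delta$, this holds because $2\Delta'\ge\ell$. Otherwise the left side is at least $-3K\ell r+(\ell r)^3/9$, which suffices. We also have $2c'h\ge c'r^3/3+h$, $e^{-h}\le e\sqrt{1-r}$ and $\ell r/2+v^2/(2r)\ge v/w$. Therefore
\[
Z_{c'}(E,v)\le e^{CK^{3/2}+v^2/2-v/w}\int_0^1\frac{e^{-\ell r/2}\,dr}{\sqrt{r(1-r)}} .
\]
The integral is at most $Cw$. With \eqref{eq_m}, this proves all claims except the one on $\nu_c$. Since $\log Z_c(E,0)$ is convex in $c$,
\[
\nu_c=-m_c\,\partial_c\log Z_c(E,0)\le m_c\,\frac2\ell\,\log\frac{Z_{c-\ell/2}(E,0)}{Z_c(E,0)}\le CwK^{3/2}e^{-K/2}.\qedhere
\]
\end{proof}

\paragraph{\textbf{Local band edge:}}
The energies that matter at a site with parameter $c$ lie in the window
\[
\win_c=\{E:\ |E|\le2\sqrt c+L(1+c)^{-1/6}\}.
\]
In this window $K\le L^2$.

\begin{lemma}\label{lem_tail}
For $k\le N$ and $c=c_k$, both $\Ex\sum_j\Psi_j(k)^2\,\mathbf 1\{E_j\notin\win_c\}$ and $\int_{\mathbb R\setminus\win_c}\nu_c\,dE$ are negligible.
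\end{lemma}
\begin{proof}
Put $\sigma=(1+c)^{1/6}$, $n=\min\{N,k+\lceil L\sigma^2\rceil\}$, $\bar c=\max\{c_n,2\}$ and $t=\bar c^{1/6}/8$. Then $2\sqrt{\bar c}\le2\sqrt c+L/(4\sigma)$ and $t\ge\sigma/10$.

A mean diagonal entry of a power of $H_n$ is a sum over closed paths. Each term is nonnegative and nondecreasing in the gamma parameters. Comparing with the homogeneous chain and using Lemma~\ref{lem_est}, we get
\[
\frac1n\,\Ex\operatorname{tr}\cosh(tH_n)\le\int\cosh(tE)\,\nu_{\bar c}(E)\,dE\le Ce^{2t\sqrt{\bar c}} .
\]
The last step uses $t(|E|-2\sqrt{\bar c})\le K/6$, with $K$ evaluated at $\bar c$. The same bound holds for $\int\cosh(tE)\nu_c\,dE$, which proves the second claim. It also shows that $\|H_n\|\le\rho:=2\sqrt c+L/(2\sigma)$ outside an event of probability at most $CNe^{-L/40}$.

Assume $\|H_n\|\le\rho$. If $n=N$, there is no eigenvalue outside $\win_c$. If $n<N$, such an eigenvalue satisfies $|E_j|/\rho\ge1+1/(2\sigma^4)$, and
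\[
\Psi_j(k)=b_n\Psi_j(n+1)\,(E_j-H_n)^{-1}_{kn}.
\]
Expand the resolvent in Chebyshev polynomials of $H_n/\rho$. The coefficient of degree $p$ has modulus at most $2(E_j^2-\rho^2)^{-1/2}e^{-p\operatorname{arcosh}(|E_j|/\rho)}$. Only degrees $p\ge n-k\ge L\sigma^2$ contribute to the entry $(k,n)$, so this entry is at most $N^Ce^{-L/C}$ in modulus. Square, sum over $j$ and take the expectation.
\end{proof}

\section{Properties of Eigenstates}\label{sec_state}
We express the moments at one site through the two half-chains attached to it. We evaluate this expression exactly for the homogeneous chain, and then transfer the result to $H$.

\paragraph{\textbf{Spectral averaging:}}
Fix $k$ and a real $E$. Let $\chi$ solve $(H-E)\chi=0$ at all sites other than $k$, with $\chi(k)=1$. Put
\[
x^-=b_{k-1}\chi(k-1),\qquad y^-=\sum_{i<k}\chi(i)^2,\qquad x^+=b_k\chi(k+1),\qquad y^+=\sum_{i>k}\chi(i)^2 ,
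\]
with value zero for an empty side. The two pairs and $a_k$ are independent. The $x^\pm$ are the self-energies of the half-chains, and $y^\pm=-\partial_Ex^\pm$. In particular, $x^-$ is \eqref{eq_gamma} with $n=k-1$ and $z=E$.

The vector $\chi$ is an eigenvector exactly when $a_k=E-x^--x^+$. The derivative of the right side in $E$ is $\|\chi\|^2=1+y^-+y^+$. Changing variables from $a_k$ to $E$, as in \cite{Kunz,Wegner}, gives for every $f\ge0$ that is even in $\Psi$
\begin{align}\label{eq_avg}
\Ex\sum_j\Psi_j(k)^2f(E_j,\Psi_j)=\int\Ex\big[\varphi(E-x^--x^+)\,f(E,\chi/\|\chi\|)\big]\,dE .
\end{align}
So the density in energy of $\Ex\sum_j|\Psi_j(k)|^{2q}$ is
\begin{align}\label{eq_Lambda}
\Lambda_q(k,E)=\Ex\big[\varphi(E-x^--x^+)(1+y^-+y^+)^{1-q}\big].
\end{align}
The same argument gives Wegner's bound. If an $n\times n$ matrix is the sum of an i.i.d.\ standard normal diagonal and an independent symmetric matrix, then its mean eigenvalue density is at most $n\varphi(0)$.

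Joint Fourier-Laplace transforms of pairs such as $(x,y)$ are a standard tool in localization theory \cite{Abou}. For $q>1$, write $\varphi$ as a Fourier integral over $t$, and use $X^{1-q}=\Gamma(q-1)^{-1}\int_0^\infty s^{q-2}e^{-sX}ds$. Then substitute
\[
t=u-v,\qquad s=uv .
\]
This maps $(0,\infty)^2$ bijectively onto $\mathbb R\times(0,\infty)$ with Jacobian $u+v$, and $t^2/2+s=(u^2+v^2)/2$. With $Y^\pm(u,v)=\Ex\,e^{i(u-v)x^\pm-uvy^\pm}$ we obtain the absolutely convergent integral
\begin{align}\label{eq_uv}
\Lambda_q(k,E)=\frac1{2\pi\Gamma(q-1)}\int_0^\infty\!\!\int_0^\infty(uv)^{q-2}(u+v)\,e^{-(u^2+v^2)/2+iE(v-u)}\,Y^-Y^+\,du\,dv .
\end{align}

\paragraph{\textbf{Exact moments of the homogeneous chain:}}
For the homogeneous chain, each pair has the law $\pi_c$ of
\begin{align}\label{eq_xy}
(x,y)=\Big(\int\frac{G_c(d\lambda)}{E-\lambda},\ \int\frac{G_c(d\lambda)}{(E-\lambda)^2}\Big).
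\end{align}
Both integrals converge almost surely, because $\int\log(1+(E-\lambda)^{-2})\,m_c\,d\lambda<\infty$. Define $\Lambda_q^c(E)$ by \eqref{eq_Lambda}, using two independent samples of $\pi_c$.

\begin{theorem}\label{thm_exact}
For all $c>0$, real $E$ and $u,v\ge0$,
\begin{align}\label{eq_fact}
Y_c(u,v):=\int e^{i(u-v)x-uvy}\,d\pi_c=\frac{F_c(E+iv)\,\overline{F_c(E+iu)}}{|F_c(E)|^2}.
\end{align}
Consequently $\Lambda_1^c=\nu_c$, and for $q>1$
\begin{align}\label{eq_exact}
\Lambda_q^c(E)=\frac{\re\big(A_{q-1}\overline{A_{q-2}}\big)}{\pi\Gamma(q-1)},\qquad\text{in particular}\qquad
\Lambda_2^c(E)=-\frac2\pi\re\Big[\Big(\zeta^2-\Delta+\frac12\Big)\,\partial_c\bar\zeta\Big].
\end{align}
\end{theorem}
\begin{proof}
Put $X=E-\lambda$ and apply \eqref{eq_G} to $f=-i(u-v)/X+uv/X^2$. The function $1+f$ factorizes:
\[
1+f=\frac{(X+iv)(X-iu)}{X^2}.
\]
The first identity in \eqref{eq_m} now gives \eqref{eq_fact}. The integrand of \eqref{eq_uv} becomes $(uv)^{q-2}(u+v)D(v)^2\overline{D(u)}^2$, which yields the formula for $\Lambda^c_q$. For $q=1$ only the Fourier integral is needed, and it equals $\re A_0/\pi=\nu_c$. Finally, integrating $(VD^2-D'^2)'=\frac12(v-iE)D^2$ gives $A_1=iEA_0+2(\zeta^2-\Delta+\frac12)$. Together with $A_0=-\partial_c\zeta$, this gives the formula for $q=2$.
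\end{proof}

Hence $J_q(c)=\int\Lambda_q^c\,dE$. We have $0<\Lambda_q^c\le\nu_c$ and $\int\nu_c\,dE=1$. Both integrands are continuous in $c$, including at $c=0$, where $F_0=1$. Thus $J_q$ is positive and continuous on $[0,\infty)$.

\paragraph{\textbf{Bulk and edge contributions:}}
Large $c$ is the limit of weak disorder.

\begin{proposition}\label{prop_J}
As $c\to\infty$,
\[
J_q(c)\simeq\frac{\Gamma(q)\Gamma(3/2-q)}{\sqrt\pi\,\Gamma(2-q)}(4c)^{1-q}\quad(1<q<\tfrac32),\qquad
J_{3/2}(c)\simeq\frac{\log c}{6\sqrt{\pi c}},\qquad J_q(c)\simeq B_q\,c^{-q/3}\quad(q>\tfrac32).
\]
Moreover, $0<B_q<\infty$ for $q>3/2$, and $B_2=\frac8{3\pi^2}\int_{\mathbb R}\big((1/|W|)'\big)^2dx$.
\end{proposition}
\begin{proof}
Lemma~\ref{lem_est} and $|D|\le1$ give $|A_p|\le C(K^{3/2}w)^{p+1}$. By Cauchy-Schwarz, $(\Lambda^c_q)^2\le\nu_c\Lambda^c_{2q-1}$. Hence
\begin{align}\label{eq_dom}
\Lambda_q^c(E)\le Cw^{2q-1}e^{-K/10}\qquad(c\ge2).
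\end{align}
Suppose that $\omega^2V(\omega\tau)\to U(\tau)$ locally uniformly, for some scale $\omega$. The functions $D(\omega\tau)$ are bounded by one and have locally bounded second derivatives. Every limit point is therefore a bounded solution of $f''=Uf$ on $[0,\infty)$ with $f(0)=1$. In the two cases below this solution is unique, and Lemma~\ref{lem_est} lets us pass to the limit in $A_p$.

\emph{Bulk.} Let $\Delta/c^{1/3}\to\infty$ and $\omega=w$. Then $U=1$ and the limit is $e^{-\tau}$. So $A_p\simeq\Gamma(p+1)(w/2)^{p+1}$, and
\begin{align}\label{eq_bulk}
\Lambda_q^c(E)\simeq\pi^{-1}\Gamma(q)\,(4c-E^2)^{1/2-q}.
\end{align}
(The factor $\Gamma(q)$ agrees with the known weak-disorder moments of the Anderson chain; see \cite{Yudson}.)

\emph{Edge.} Let $E=2\sqrt c-\alpha c^{-1/6}$ with $\alpha$ fixed, and $\omega=c^{-1/6}$. Then $U=\alpha-i\tau$. The bounded solution is proportional to $\mathrm{Ai}(e^{i\pi/3}U)$, and hence equals $\cD$ of \eqref{eq_B}. Thus
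\[
c^{(2q-1)/6}\Lambda_q^c(E)\to\frac{\re(\fa_{q-1}\overline{\fa_{q-2}})}{\pi\Gamma(q-1)} .
\]
The lower edge behaves in the same way, since $\Lambda_q^c$ is even in $E$.

Split the integral over $E$ at $\Delta=Rc^{1/3}$, and let first $c\to\infty$ and then $R\to\infty$. By \eqref{eq_dom} and dominated convergence, $c^{q/3}$ times the part with $\Delta\le Rc^{1/3}$ tends to the expression for $B_q$ restricted to $\alpha\le R$. On the remaining part \eqref{eq_bulk} applies, with a relative error that vanishes in the double limit. For $q<3/2$ this part dominates and is a beta integral. For $q=3/2$ it also dominates, and $\int dE/(4c-E^2)\simeq\log c/(3\sqrt c)$. For $q>3/2$ it lies between two positive multiples of $R^{3/2-q}c^{-q/3}$. This proves the three asymptotic formulas and $0<B_q<\infty$.

For $q=2$, write $\zeta_0=\cD'(0)=-\varrho+i\mu$. The Airy Wronskian gives $\varrho=1/(\pi|W(-\alpha)|^2)$. Integrate the identities
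\[
(U\cD^2-\cD'^2)'=-i\cD^2,\qquad(U^2\cD^2-U\cD'^2-i\cD\cD')'=-3iU\cD^2
\]
over $\tau\ge0$. They give $\fa_0=i(\zeta_0^2-\alpha)$ and $3i\fa_1=2\alpha\fa_0+\zeta_0$. As for $A_0$, we also have $\fa_0=-\partial_\alpha\zeta_0$. With dots for derivatives in $\alpha$, it follows that $\dot\varrho=2\varrho\mu$ and $3\re(\fa_1\overline{\fa_0})=\mu\dot\varrho-\varrho\dot\mu$. The product $\varrho\mu=\dot\varrho/2$ vanishes as $\alpha\to\pm\infty$. Integration by parts gives $B_2=\frac2{3\pi}\int\dot\varrho^2/\varrho\,d\alpha$, which is the stated value.
\end{proof}

\paragraph{\textbf{Averaged moments of the \bte:}}
Fix $0<\varepsilon\le\gamma/8$ and put $\eta=N^{-\varepsilon}$. Call the site $k$ \emph{regular} if $c_k\ge\eta$ and $k\le(1-\eta)N$. The following comparison is proved in Appx.~\ref{apnd}.

\begin{proposition}\label{prop_loc}
Let $c=c_k$, $E\in\win_c$ and $M=\lceil\ell\eta^{-4}\rceil$.

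(a) For every $k$ and $q\ge1$, we have $\Lambda_q(k,E)\lesssim w^{2q-1}$.

(b) For regular $k$ and $q>1$, we have $|\Lambda_q(k,E)-\Lambda^c_q(E)|\lesssim\eta\,w^{2q-1}$.

(c) For regular $k$, we have $\Ex\big[\varphi(E-x^--x^+)\,\mathbf 1\{\sum_{|i-k|>M}\chi(i)^2>2e^{-1/\eta}\}\big]\lesssim\eta\,w$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm_main}(a) and (b)]
Direct integration, Proposition~\ref{prop_J} and the positivity of $J_q$ give
\[
\int_{\win_c}w^{2q-1}dE\lesssim(1+c)^{-\min(q-1,\,q/3)}\le CJ_q(c).
\]
Energies outside $\win_c$ make a negligible contribution, by Lemma~\ref{lem_tail}. So, uniformly over regular sites,
\begin{align}\label{eq_site}
\Ex\sum_j|\Psi_j(k)|^{2q}=J_q(c_k)\big(1+O(\eta^{1/2})\big).
\end{align}
The sites with $c_k<\eta$ contribute at most $\eta/\delta$ to $N\bar I_q$. By Proposition~\ref{prop_loc}(a), those with $k>(1-\eta)N$ contribute $\lesssim\eta NJ_q(c_N)$. The same bounds hold for the corresponding parts of $\sum_kJ_q(c_k)$. These parts are of lower order, since
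\[
\sum_kJ_q(c_k)\simeq\delta^{-1}\int_0^{c_N}J_q\,dc\ge\max\{\delta^{-1},NJ_q(c_N)\}/C .
\]
This proves (a). Integrating the asymptotics of Proposition~\ref{prop_J} gives (b).
\end{proof}

The middle branch does not come from the ends of the spectrum of $H$, because the local edges $\pm2\sqrt{c_k}$ sweep through all energies. Let $0<\gamma<1$ and $3/2<q<3$, and keep in $\bar I_q$ only the terms with $|E_j|\le2s\sqrt{c_N}$, for a fixed $0<s<1$. By Proposition~\ref{prop_loc}(a), sites with $k/N$ above and bounded away from $s^2$ then contribute $\lesssim c_N^{1-q}$ each, which is of lower order. Sites with $k/N$ below and bounded away from $s^2$ are unaffected. So the restriction only multiplies \eqref{eq_main} by $s^{2-2q/3}$.

\paragraph{\textbf{Typical fractal dimensions:}}
The narrow states that control the higher moments are rare, and they do not affect typical values.

\begin{proof}[Proof of Theorem~\ref{thm_main}(c)]
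Take $\varepsilon\le\min\{\gamma/8,(1-\gamma)/2\}$. Call $(j,k)$ \emph{good} if $k$ is regular, $c_k-E_j^2/4\ge\eta c_N$, and $\Psi_j$ has mass at most $2e^{-1/\eta}$ at distance greater than $M_*=2c_N\eta^{-4}$ from $k$. Give the pair $(j,k)$ the weight $\Psi_j(k)^2$.

The sites outside $[\sqrt\eta N,(1-\eta)N]$ carry total weight $O(\sqrt\eta N)$. Every other site is regular. At such a site, the pairs that violate the energy condition have mean weight $\lesssim\sqrt{\eta c_N/c_k}\le\eta^{1/4}$. This follows from Lemma~\ref{lem_tail} and Proposition~\ref{prop_loc}(a) with $q=1$. The pairs that violate only the last condition have mean weight $\lesssim\eta$, by \eqref{eq_avg} and Proposition~\ref{prop_loc}(c). Each eigenvector has total weight one. So the mean number of eigenvectors that belong to no good pair is $o(N)$.

If $(j,k)$ is good and $|i-k|\le M_*$, then $c_i-E_j^2/4\ge\eta c_N/2$, because $\delta M_*\le C\eta^4c_N$. Consider all pairs $(j,i)$ that satisfy this inequality and have $\Psi_j(i)^2>1/(\eta^2c_N)$. By Proposition~\ref{prop_loc}(a) at order $p$, their mean number is
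\[
\lesssim(\eta^2c_N)^p\,N\sqrt{c_N}\,(\eta c_N)^{1/2-p}\le Nc_N\eta^p .
\]
This tends to zero for a large fixed $p$.

Hence, with probability tending to one, a uniformly chosen eigenvector satisfies $S_\infty\ge\log(\eta^2c_N)$. For fixed $0<q<1$ it also satisfies $I_q\le(2M_*+1)^{1-q}+N(2e^{-1/\eta})^q$. Since $S_q$ is nonincreasing in $q$, each $S_q/\log N$ lies within $5\varepsilon$ of $1-\gamma$. Finally, $\varepsilon$ can be taken arbitrarily small.
\end{proof}

\paragraph{\textbf{Number of localized states:}}
For $1/2\le t<1$, let $N_{\rm loc}(t)$ be the number of eigenvectors with $\max_k\Psi_j(k)^2>t$. The next result establishes, in mean, the $N^\gamma$ law of \cite{Das1,Das2}, and gives its amplitude.

\begin{corollary}
Let $0<\gamma<1$. With $(x,y)$ and $(x',y')$ independent samples of \eqref{eq_xy},
\[
\beta\,\Ex N_{\rm loc}(t)\to2\int_0^\infty\!dc\int_{\mathbb R}\!dE\ \Ex\big[\varphi(E-x-x')\,(1+y+y')\,\mathbf 1\{1+y+y'<1/t\}\big]\in(0,\infty).
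\]
\end{corollary}
\begin{proof}
For every pair $(j,k)$, place mass $\delta p^4$ at the point $p=\Psi_j(k)^2$ of $[0,1]$. Let $\sigma_N$ be the mean of this measure. Its $n$th moment is $c_N\bar I_{4+n}$, which tends to $\int_0^\infty J_{4+n}\,dc$. So $\sigma_N$ converges weakly to the finite measure
\[
\sigma(f)=\int_0^\infty\!dc\int_{\mathbb R}\!dE\ \Ex[\varphi(E-x-x')\,p^3f(p)],\qquad p=(1+y+y')^{-1}.
\]
The variable $y$ is the product of $G_c(\mathbb R)\sim\Gam(c)$ and an independent positive factor. Hence $\sigma$ has no atom at $t$ and gives positive mass to $(t,1]$. An eigenvector has at most one site with $p>t$. Therefore $\delta\,\Ex N_{\rm loc}(t)=\sigma_N(p^{-4}\mathbf 1\{p>t\})$, and the claim follows.
\end{proof}

\section{Properties of Dynamics}\label{sec_dynamics}
Equation~\eqref{eq_site} holds site by site, so it also determines how much of an initially localized state survives at long times.

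\paragraph{\textbf{Survival probability:}}
For a particle started at site $k$, let $R_k(t)=|(e^{-iHt})_{kk}|^2$. The spectrum of $H$ is simple, so the infinite-time average of $R_k$ is $\bar R_k=\sum_j\Psi_j(k)^4$. Equation~\eqref{eq_site} with $q=2$ and Proposition~\ref{prop_J} give the following.

\begin{corollary}
Let $k=\lfloor sN\rfloor$ with fixed $0<s<1$. If $\gamma=1$, then $\Ex\bar R_k\to J_2(s\theta/2)$. If $0<\gamma<1$, then
\[
\Ex\bar R_k\simeq B_2\,(sN\beta/2)^{-2/3}.
\]
\end{corollary}

The mean plateau is thus of order $N^{-2(1-\gamma)/3}$, far above the inverse width $N^{\gamma-1}$ of a typical state. The scaling $N^{\gamma-1}$ was reported numerically in \cite{Das1}. There the initial site is selected by its energy, a protocol that we have not analysed. For a site fixed in advance, that scaling does not hold in mean.

\section{Conclusions}
Typical eigenstates in the NEE phase of the \bte\ have dimension $1-\gamma$ for every $q>0$, as predicted in \cite{Das1,Das2,Roy1}. The averaged moments obey $\bar I_q=N^{-\tau_q+o(1)}$, with
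\[
\tau_q=(1-\gamma)\min(q-1,\ q/3,\ 1),\qquad q>1 .
\]
The three branches come from states inside the local band, states at the local band edge, and states at the weakly coupled end of the chain. The averaged dimension at $q=2$ is therefore $\frac23(1-\gamma)$. One explicit function, $J_q$, determines every amplitude and also the limiting moments at the Anderson transition.

The proofs use the polynomial smallness of $\beta$, so they do not cover $\gamma\le0$. We have not determined the averaged moments for $q<1$ or the limiting distribution of the IPR of a single eigenvector.

\appendix
\section{Comparison with the homogeneous chain}\label{apnd}
We prove Proposition~\ref{prop_loc}. Throughout, $c=c_k$, $E\in\win_c$, and $\ell,w$ are evaluated at $(c,E)$. Note that $\delta\le C\eta^8$ and $N^{-1/2}\le w\le1$.

\paragraph{Decay of the transform:}
We claim that, for every $k$,
\begin{align}\label{eq_cut}
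e^{-\max(u,v)^2/4}\big(|Y^-(u,v)|+|Y_c(u,v)|\big)\ \text{ is negligible when }\max(u,v)\ge L^5w .
\end{align}
Put $v_0=L^4w$. If $v_0>1$, the Gaussian factor suffices. Otherwise $c$ is large, and Lemma~\ref{lem_est} applies at both $c$ and $c'=c_{k-1}$, with $K\le CL^2$ and comparable values of $w$. The claim for $Y_c$ follows from \eqref{eq_fact} and the bound on $D(v_0)$, because $|F_c(E+iv)|$ decreases in $v$.

For $Y^-$, let $n=k-1$ and average over the $g_j$ in \eqref{eq_gamma}. The factorization used in Theorem~\ref{thm_exact} gives, for $\max(u,v)\ge v_0$,
\[
|Y^-(u,v)|\le\Ex\Big|\frac{P_n(E)}{P_n(E+iv_0)}\Big|^\delta\le\Big(\Ex|P_n(E)|^\beta\ \Ex|P_n(E+iv_0)|^{-\beta}\Big)^{1/2}.
\]
By Mehta's integral \cite{Mehta}, the joint eigenvalue density of size $n$ has normalization $(2\pi)^{n/2}\prod_{j\le n}\Gamma(1+j\delta)/\Gamma(1+\delta)$. So a uniformly chosen eigenvalue of $H_{n+1}$ has density
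\[
\varphi(E)\,\frac{\Gamma(1+\delta)}{\Gamma(1+c)}\,\Ex|P_n(E)|^\beta .
\]
By Wegner's bound this is at most $\varphi(0)$. Combining this with \eqref{eq_MK2}, we get $|Y^-|^2\le N^CZ_{c',\delta}(E,v_0)$. Since $(1+s)^\delta\le(2/v_0^2)^\delta e^{sv_0^2/2}$, Lemma~\ref{lem_est} gives
\[
Z_{c',\delta}(E,v_0)\le CZ_{c'}(E,v_0/\sqrt2)\le e^{CL^3-L^4/C}.
\]
This proves \eqref{eq_cut}.

Up to a negligible error, we may therefore restrict \eqref{eq_uv} to the square $[0,L^5w]^2$, both for $H$ and for the homogeneous chain. The integral of $(uv)^{q-2}(u+v)$ over this square is $\lesssim w^{2q-1}$. This proves part (a) for $q>1$. Fourier inversion and \eqref{eq_cut} with $u=0$ give
\begin{align}\label{eq_dens}
\sup_{r\in\mathbb R}\ \Ex\,\varphi(r-x^-)\lesssim w,\qquad\sup_{r\in\mathbb R}\int\varphi(r-x)\,d\pi_c\lesssim w .
\end{align}
The first bound proves part (a) for $q=1$.

\paragraph{Changing the parameter by one step:}
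From now on $k$ is regular. Then $M\le C\eta^3k$, so the sites within distance $M+1$ of $k$ lie in $[1,N]$. Their parameters differ from $c$ by at most $C\min\{\eta^4\ell,\eta^3c\}$. All parameters below are in this range.

Attaching one more site to a half-chain maps its pair by
\begin{align}\label{eq_T}
(x,y)\mapsto\Big(\frac{b^2}{E-a-x},\ \frac{b^2(1+y)}{(E-a-x)^2}\Big).
\end{align}
Let $T_{c'}$ be this Markov kernel for $a\sim\mathcal N(0,1)$ and $b^2\sim\Gam(c')$. Since $x=\lim_{t\downarrow0}X_{c'}(E+it)$ and $y=-\lim_{t\downarrow0}\im X_{c'}(E+it)/t$, identity \eqref{eq_fixed} gives $\pi_{c'}T_{c'}=\pi_{c'}$.

Let $\cF$ be the class of real measurable functions on $\mathbb R\times(0,\infty)$ with $|f|\le1$ and $|f(x,y)-f(x,y')|\le|\log(y/y')|$. Define
\[
\mathsf d(\rho,\rho')=\sup_{f\in\cF}|\rho(f)-\rho'(f)| .
\]
For fixed $b$, the composition of $f\in\cF$ with \eqref{eq_T} has the form $\hat f(x+a,1+y)$ with $\hat f\in\cF$. As a function of $(x,y)$, this is again in $\cF$. So no kernel $T$ of the form \eqref{eq_T} increases $\mathsf d$. We claim that every such kernel satisfies
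\begin{align}\label{eq_step}
\mathsf d(\pi_{c'+\delta}T,\ \pi_{c'}T)\lesssim\delta/\ell .
\end{align}
The measure $G_{c'+\delta}$ is, in law, the sum of $G_{c'}$ and an independent gamma measure of intensity $\int_{c'}^{c'+\delta}\nu_s\,ds$. Hence a sample of $\pi_{c'+\delta}$ is $(x+\xi,y+\xi')$, where $(x,y)\sim\pi_{c'}$ is independent of $(\xi,\xi')$ and $\xi'\ge0$. So \eqref{eq_step} follows from two estimates:
\begin{gather}
\Ex\min\{1,\ w|\xi|+w^2\xi'\}\lesssim\delta/\ell,\label{eq_small}\\
\big|\Ex f(x+a+\xi,1+y+\xi')-\Ex f(x+a,1+y)\big|\lesssim w|\xi|+w^2\xi'\qquad(f\in\cF,\ \xi,\xi'\text{ fixed}).\label{eq_smooth}
\end{gather}

\emph{Proof of \eqref{eq_small}.} By \eqref{eq_G} and $\min(1,t)\le2(1-e^{-t})$, it suffices to show that
\[
\int\nu_s(\lambda)\log\Big(1+\frac w{|E-\lambda|}+\frac{w^2}{|E-\lambda|^2}\Big)d\lambda\lesssim w^2 .
\]
If $c\le L^2$, then $1\lesssim w$, and the bound holds because $\nu_s$ is a bounded probability density. Let $c>L^2$. The set where $\nu_s\le Cw$ contributes $\lesssim w^2$: use this bound for $|E-\lambda|\le N$, and the total mass beyond. By Lemma~\ref{lem_est}, the bound $\nu_s\le Cw$ can fail only if $\ell=\Delta$ and $s-\lambda^2/4<\ell/4$. By the same lemma, this set of $\lambda$ has $\nu_s$-mass at most $C\sqrt{\ell/c}$. Its distance from $E$ is at least $\ell/(C\sqrt c)$. Since $\log(1+t+t^2)\le2t$, it contributes at most $Cw/\sqrt\ell=Cw^2$.

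\emph{Proof of \eqref{eq_smooth}.} If $c\le L^2$, absorb $\xi$ into the Gaussian variable $a$, at a cost of at most $|\xi|$. Removing $\xi'$ costs at most $\xi'$. This suffices because $1\lesssim w$.

Let $c>L^2$. By symmetry take $E\ge0$. Put $d=3Lw$, which is $o(\sqrt c)$, and $Q=[E-2d,E-d]$. Every $\lambda\in Q$ satisfies $c'-\lambda^2/4\ge0$, and the length scale at $(c',\lambda)$ is at least $\ell/4$. Lemma~\ref{lem_est} gives $\int_Qm_{c'}\ge L/C\ge3$. Thus $g=G_{c'}(Q)$ is a gamma variable of shape at least $3$. It is independent of the normalized restriction of $G_{c'}$ to $Q$, and of the restriction to the complement. We can therefore write
\[
x=gp+x_*,\qquad y=gp'+y_*,\qquad p\ge\frac1{2d},\quad p'\ge\frac1{4d^2},\quad y_*\ge0,
\]
with $g$ independent of $(p,p',x_*,y_*)$. Condition on these four variables and put $h=\xi/p$, so that $x+\xi=(g+h)p+x_*$. Replace the second argument $1+y+\xi'$ by $1+(g+h)_+p'+y_*$. This changes $f$ by at most $C(\xi'/p'+|h|)/g$, and $\Ex(1/g)\le1/2$. The result is a bounded function of $g+h$. Replacing $g+h$ by $g$ changes its mean by at most $C|h|$, since the density of $g$ is unimodal and bounded by one. The total cost is at most $C(d|\xi|+d^2\xi')$, as required.

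\paragraph{A reference chain:}
Consider either side of $k$. Relabel the $M$ nearest sites on that side as $n=0,\dots,M-1$, starting from the farthest, and give the site $k$ the label $M$. Let $(x_n,y_n)$ be the pair of the half-chain that lies beyond site $n$. These pairs evolve by \eqref{eq_T}, and $(x_M,y_M)=(x^\pm,y^\pm)$. The step from $n$ to $n+1$ has a gamma parameter $c^{(n)}$, and consecutive parameters differ by $\delta$. The last one is $c_k$ on the right side and $c_{k-1}$ on the left.

Let $(\tilde x_n,\tilde y_n)$ evolve with the same matrix entries, starting from an independent sample of $\pi_{c^{(0)}}$. Stationarity, the contraction property and \eqref{eq_step} give, by induction,
\begin{align}\label{eq_adia}
\mathsf d\big(\operatorname{law}(\tilde x_{n+1},\tilde y_{n+1}),\ \pi_{c^{(n)}}\big)\lesssim M\delta/\ell\lesssim\eta^4,\qquad0\le n<M .
\end{align}

\paragraph{Loss of memory:}
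For any parameter $c'$ in our range, $|V|\lesssim\ell$ on $[0,w]$. Since $|D|\le1$ and $D''=VD$, it follows that $|D'|\lesssim1/w$ there. With $v=\eta w$, \eqref{eq_fact} gives
\[
\int(1-e^{-v^2y})\,d\pi_{c'}\le1-|D(v)|^2\lesssim\eta .
\]
The integrand belongs to $\cF$, so \eqref{eq_adia} yields $\Pb(\tilde y_n>\ell\eta^{-2})\lesssim\eta$ for every $n$. Apply Markov's inequality to the number of such $n$. Outside an event of probability $\lesssim\eta$, the variables $\tilde y_0$ and $\tilde y_M$, and at least half of $\tilde y_1,\dots,\tilde y_{M-1}$, are at most $\ell\eta^{-2}$.

Let $H'$ be the restriction of $H$ to the $M$ sites, and let $b$ be the hopping that joins them to $k$. On these sites
\[
\chi=b\,\mathcal Re_{M-1},\qquad\mathcal R=(E-H'-x_0e_0e_0^T)^{-1}.
\]
Define $\tilde\chi$ in the same way, with $\tilde x_0$ in place of $x_0$ and $\tilde\chi(M)=1$. By \eqref{eq_T}, $\tilde\chi(n)^2/\tilde\chi(n+1)^2=\tilde y_{n+1}/(1+\tilde y_n)$. Outside the exceptional event, therefore,
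\[
\tilde\chi(0)^2=\frac{\tilde y_M}{1+\tilde y_0}\prod_{n=1}^{M-1}\frac{\tilde y_n}{1+\tilde y_n}\le N^Ce^{-\eta^{-2}/C}.
\]
The resolvent identity gives $\chi-\tilde\chi=(x_0-\tilde x_0)\,\tilde\chi(0)\,\mathcal Re_0$.

Outside an event of probability $O(1/N)$, the quantities $b$, $\|\mathcal R\|$, $|x_0|$, $y_0$ and $|\tilde x_0|$ are all at most $N^C$. For hoppings this is Markov's inequality. For $\mathcal R$ it is Wegner's bound, conditionally on $x_0$. For $x_0$ and $y_0$ it is Wegner's bound for the part of $H$ beyond the $M$ sites. For $\tilde x_0$ it follows from stationarity and the bounded density of $a$ in \eqref{eq_T}.

Finally, $x_M=b\chi(M-1)$ and $y_M=\sum_{n=0}^{M-1}\chi(n)^2+\chi(0)^2y_0$, and the same relations hold with tildes. The term $\chi(0)^2y_0$ is the mass of $\chi$ beyond distance $M$ on this side. We conclude that there are events $\Omega^\pm$ with $\Pb(\Omega^\pm)\lesssim\eta$, outside which
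\begin{align}\label{eq_mem}
|x^\pm-\tilde x_M|+|y^\pm-\tilde y_M|+\chi(0)^2y_0\le e^{-1/\eta}.
\end{align}
Each event depends only on the entries and the auxiliary sample of its own side.

\paragraph{End of the proof:}
Let $u,v\le L^5w$. The real and imaginary parts of $e^{i(u-v)x-uvy}$ belong to $\cF$, and they have Lipschitz constants $\lesssim1$ in $(x,y)$. By \eqref{eq_adia} and \eqref{eq_mem}, $|Y^+-Y_c|\lesssim\eta$ and $|Y^--Y_{c-\delta}|\lesssim\eta$. By \eqref{eq_small}, $|Y_{c-\delta}-Y_c|\lesssim\delta$. Inserting these bounds into the truncated integral \eqref{eq_uv} proves part (b).

The event in part (c) is contained in $\Omega^+\cup\Omega^-$. Conditioning on the right side and using the first bound of \eqref{eq_dens}, we see that $\Omega^+$ contributes $\lesssim\eta w$. Outside $\Omega^+$ we may replace $x^+$ by the value $\tilde x_M$ of the right reference chain, at a negligible cost. It remains to bound $\Ex f(\tilde x_M)$, where
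\[
f(x)=\Ex\big[\varphi(E-x^--x)\,\mathbf 1_{\Omega^-}\big]\lesssim w .
\]
Every measurable function of $x$ alone that is bounded by one lies in $\cF$. So by \eqref{eq_adia} we may replace the law of $\tilde x_M$ by the marginal of $\pi_c$, at a cost $\lesssim\eta w$. The second bound of \eqref{eq_dens} gives $\int f\,d\pi_c\lesssim w\,\Pb(\Omega^-)\lesssim\eta w$. This proves part (c). \qed

\end{document}
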